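# The Semiclassical Einstein Equation as the Many-Field Limit of the Wheeler–DeWitt Equation

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper is concerned with the derivation of semiclassical gravity from a theory in which the geometry is quantized too. We couple the quantized scale factor of a closed cosmological spacetime to $N$ massive, conformally coupled scalar fields without ultraviolet cutoff, and let $N\to\infty$ with $N$ times Newton's constant fixed.

It is shown that every sequence of solutions of the Wheeler–DeWitt equation with bounded energy per field converges, along a subsequence, to a statistical mixture of solutions of the renormalized semiclassical Einstein equation. Energy that escapes to infinite frequency reappears as classical radiation. Neither a WKB form nor a factorization of the wave function is assumed.

Conversely, every semiclassical solution that enters and leaves a given range of scale factors is the limit of asymptotic solutions of the Wheeler–DeWitt equation.

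## Introduction

The semiclassical Einstein equation
$$G_{ab}+\Lambda g_{ab}=8\pi\mathrm G\,\omega({:}T_{ab}{:})$$
couples a classical metric to the expectation value of a quantum stress-energy tensor. On cosmological spacetimes its initial value problem is well understood [1–5]. The equation itself is a postulate, however, and whether it follows from a quantum theory of gravity is an old question; see [6, 7] for recent accounts.

In canonical gravity the starting point is the Wheeler–DeWitt equation [8]. Lapchinsky and Rubakov [9], Banks [10] and Halliwell and Hawking [11] recovered quantum field theory on a fixed background from a WKB ansatz. Backreaction was added by Hartle [12], by Halliwell [13], who used Wigner functions, and by Brout and Venturi [14]. Hartle and Horowitz [15] argued that the semiclassical equation becomes exact when the number $N$ of matter fields is large. These arguments are formal, and we know of no rigorous derivation that includes the infinitely many modes of a field.

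There are three difficulties. The Wheeler–DeWitt equation contains no time. Its solutions need not be of WKB form, and a superposition cannot be expected to follow a single semiclassical solution [16]. Finally, the force that matter exerts on the geometry is a Wick square, which is not controlled by the energy.

Here the problem is solved for closed Friedmann–Lemaître–Robertson–Walker (FLRW) universes with conformally coupled matter. The scale factor is the only gravitational degree of freedom, but all modes of the matter fields are kept.

The proof uses several known ideas. The view of large $N$ as a classical limit goes back to Hepp [17] and Yaffe [18]. That limits of quasimodes give invariant measures is standard in finite dimensions [19, Chap. 5]. Wigner measures in infinite dimensions were developed by Ammari and Nier [20], and Ammari and Falconi combined them with a dressing transformation for the Nelson model [21]. As in [1–3], we solve jointly for the state and the geometry by a fixed-point argument.

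In Sect. 1 the semiclassical equation is written as a Hamiltonian system in which the Wick square does not occur. The quantum model is constructed in Sect. 2. The two main results, Thms. 3.4 and 3.7, are proved in Sect. 3.

## 1 The semiclassical Einstein equation

### Summary

We recall the semiclassical Friedmann equation (Sect. 1.1), construct its flow (Sect. 1.2), and show that measures satisfying the Liouville equation are transported by this flow (Sect. 1.3).

### 1.1 The semiclassical Friedmann equation

Let $g=a(\tau)^2(-d\tau^2+g_{S^3})$ and $v=a'$, and let $\varphi$ be a conformally coupled field of mass $m$. The coefficients $q$ of $a\varphi$ in real spherical harmonics are oscillators with frequencies
$$\omega_k=(k^2+m^2a^2)^{1/2},\qquad k=1,2,\dots,$$
of multiplicity $k^2$. Put $c=(\omega_kq+iq')/\sqrt{2\omega_k}$. A homogeneous and isotropic quasi-free state is specified at an instant by $n_k=\langle c^*c\rangle$ and $\alpha_k=x_k+iy_k=\langle cc\rangle$, subject to
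$$n_k\ge0,\qquad|\alpha_k|^2\le n_k(n_k+1).\tag{1.1}$$
With $b_k=\partial_a\omega_k/2\omega_k$, the field equation reads $c'=-i\omega_kc+vb_kc^*$. Hence
$$n_k'=2vb_kx_k,\qquad\alpha_k'=-2i\omega_k\alpha_k+vb_k(2n_k+1).\tag{1.2}$$

As in [2, 3], we fix the renormalization constant of the curvature-squared term so that higher derivatives of $a$ cancel. By the known form of the renormalized energy density [22, 23], the Friedmann equation is then
$$c_1v^2-\frac1{480}\Big(1+\frac{v^2}{a^2}\Big)^2-U(a)=h,\qquad h:=\sum_kk^2\omega_kn_k.\tag{1.3}$$
The constant $c_1$ contains Newton's constant. The smooth function $U$ contains the spatial curvature, the cosmological constant and the Casimir energy. The middle term is due to the trace anomaly.

The left-hand side of (1.3) is the energy $v\partial_v\ell-\ell$ of a Lagrangian $\ell(a,v)$. Where $\partial_v^2\ell\ne0$ it is a function $G(a,p)$ of the momentum $p=-\partial_v\ell$, and $v=-\partial_pG$.

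The precise form of $G$ will not matter. We allow every real function
$$G=\kappa p^2+G_0,\qquad G_0(a,p)=\int e^{i(sa+tp)}\,d\nu(s,t),\tag{1.4}$$
where $\kappa\in\mathbb R$ and $\nu$ is a complex measure with finite moments of all orders. This includes (1.3) on any compact region where the Legendre transform is invertible. It also includes the textbook Hamiltonian $\kappa p^2-U(a)$ on any compact range of scale factors.

Fix an open interval $I\Subset(0,\infty)$. Outside $I$ we modify $m^2a^2$ to a non-negative function $M\in C_0^\infty(\mathbb R)$. Then
$$|\partial_a^j(\omega_k-k)|\le C_jk^{-1},\qquad|\partial_a^jb_k|\le C_jk^{-2}\qquad(j\ge0).\tag{1.5}$$

### 1.2 The semiclassical flow

Let $\mathcal X$ be the Banach space of $z=(a,P,(n_k),(\alpha_k))$ with norm
$$\|z\|=|a|+|P|+\sum k^2|n_k|+\Big(\sum k^2|\alpha_k|^2\Big)^{1/2},$$
and let $\mathcal A\subset\mathcal X$ be the closed set defined by (1.1). Put
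$$\mathcal N=\sum k^2n_k,\qquad B=\sum k^2b_k(a)y_k,\qquad p=P+B,\qquad\mathcal C=h-G(a,p).$$
On $\mathcal A$ we have $\|z\|\le|a|+|P|+2\mathcal N+1$, and $h$ is lower semicontinuous with values in $[0,\infty]$.

The non-zero Poisson brackets of the coordinates are, up to antisymmetry,
$$\{P,a\}=1,\quad\{n_k,x_k\}=\frac{2y_k}{k^2},\quad\{n_k,y_k\}=-\frac{2x_k}{k^2},\quad\{y_k,x_k\}=\frac{2n_k+1}{k^2}.\tag{1.6}$$
The equations $z'=\{\mathcal C,z\}$ consist of (1.2) and
$$a'=v:=-\partial_pG,\qquad P'=\partial_aG-\sum k^2(\partial_a\omega_k)n_k-v\,\partial_aB.\tag{1.7}$$

**Definition 1.1.** A *solution of the semiclassical Einstein equation with radiation $r\ge0$* is a continuous curve in $\mathcal A$ that satisfies (1.2), (1.7) and $\mathcal C=-r$.

For $r=0$ the last condition is (1.3), while $r>0$ adds the energy density $r/(2\pi^2a^4)$. For Hadamard states, (1.2) and (1.7) give
$$p'=\partial_aG-\sum k^2(\partial_a\omega_k)(n_k+x_k),$$
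which is the trace of the Einstein equation. The last sum contains the Wick square and need not converge at finite energy. The variable $P$ avoids it.

Let $\Pi_K$ delete the modes $k>K$. We denote by $\Phi_t$ the flow of (1.2) and (1.7), and by $\Phi_t^K$ the Hamiltonian flow of $\mathcal C$ restricted to $\Pi_K\mathcal X$.

**Proposition 1.2.** *For each $R$ there is $t_R>0$ such that, for $|t|\le t_R$, the maps $\Phi_t$ and $\Phi_t^K$ are defined, bounded and Lipschitz on $\{\|z\|\le R\}$, uniformly in $K$, and $\Phi_t^K\Pi_Kz\to\Phi_tz$. They preserve $\mathcal A$ and the function $\mathcal C$ on it. If $\kappa=0$, the flow is global.*

**Proof.** Let $R_t$ be the isometry $\alpha_k\mapsto e^{-2ikt}\alpha_k$. The equations are equivalent to
$$z(t)=R_tz(0)+\int_0^tR_{t-s}Y(z(s))\,ds,$$
where $Y$ collects the remaining terms. By (1.5) and $\sum k^2k^{-4}<\infty$, the map $Y$ is bounded and Lipschitz on bounded sets, and
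$$\|Y(z)-\Pi_KY(\Pi_Kz)\|\le CK^{-1/2}(1+\|z\|)^2.\tag{1.8}$$
The flow $\Phi^K$ solves the same equation with $\Pi_KY$. The Banach fixed-point theorem and Gronwall's lemma give the first statement. If $\kappa=0$, then $v$ is bounded and $Y$ grows at most linearly.

Equation (1.2) conserves $(n_k+\frac12)^2-|\alpha_k|^2$, so $\mathcal A$ is invariant. Since $\Phi^K$ conserves $\mathcal C$, lower semicontinuity gives
$$\mathcal C(\Phi_tz)\le\lim_K\mathcal C(\Pi_Kz)=\mathcal C(z).$$
Reversing the time gives equality. ∎

### 1.3 Transport of measures

A *test function* is a function $F\circ\Pi_K$ with $F\in C_0^\infty(\Pi_K\mathcal X)$ for some $K$.

**Proposition 1.3.** *Let $J$ be an open interval. Let $\mu_t$ be measures on $\mathcal A$ with $\int(1+\|z\|)^2d\mu_t$ locally bounded in $t$. Suppose that*
$$\int F\,d\mu_t-\int F\,d\mu_0=\int_0^t\!\!\int\{\mathcal C,F\}\,d\mu_s\,ds\tag{1.9}$$
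*for all test functions supported in $\{a\in J\}$. Then $\mu_t(\Phi_tA)=\mu_0(A)$ for every Borel set $A\subset\mathcal A$ whose orbits exist and stay in $\{a\in J\}$ between the times $0$ and $t$.*

**Proof.** For an open interval $J'\Subset J$ and $R>0$, the set
$$O=\{z\in\mathcal A: a\in J',\ |P|<R,\ \mathcal N<R\}$$
is bounded. Let $f=F\,\zeta(\mathcal N)$, where $F$ is a test function supported in $\{a\in J',|P|<R\}$ and $\zeta\in C_0^\infty((-R,R))$. The derivative of $f$ is bounded in the dual norm of $\mathcal X$.

Take $|t|$ small, depending only on $R$ and $J'$, and put $f_s=f\circ\Phi^K_{t-s}\circ\Pi_K$, extended by zero. The support of $f$ meets the invariant set $\Pi_K\mathcal A$ in a compact set. After a cutoff outside a neighbourhood of that set, which changes neither values nor derivatives on $\mathcal A$, the function $f_s$ is a time-dependent test function supported in $\{a\in J\}$. On $\mathcal A$ it satisfies
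$$\partial_sf_s+\{\mathcal C,f_s\}=Df_s\cdot\Pi_K\big(Y(z)-Y(\Pi_Kz)\big).$$
By Prop. 1.2 and (1.8), the right-hand side is $O(K^{-1/2})(1+\|z\|)^2$. Inserting $f_s$ into (1.9) and letting $K\to\infty$, we obtain $\int f\,d\mu_t=\int f\circ\Phi_t\,d\mu_0$.

The functions $f$ determine finite measures on $O$, so $\mu_t=(\Phi_t)_*\mu_0$ there. The same holds from any initial time. Every compact orbit segment in $\{a\in J\}$ lies in some $O$, and the claim follows by subdividing the time interval and exhausting $A$. ∎

## 2 The Wheeler–DeWitt equation

### Summary

We define the renormalized constraint operator (Sect. 2.1) and prove estimates that are uniform in $N$ (Sect. 2.2). From now on, all constants are independent of $N$.

### 2.1 The renormalized constraint

Let $\mathcal F_N$ be the Fock space of $N$ fields, with annihilation operators $c_{jl}$. Here $j$ labels the real spherical harmonics, of level $k(j)$, and $l=1,\dots,N$. The field amplitudes are $(c_{jl}+c_{jl}^*)/\sqrt{2k(j)}$. On $L^2(\mathbb R,da;\mathcal F_N)$ define
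$$\hat P=-\frac iN\partial_a,\qquad\hat n_k=\frac1{Nk^2}\sum_{k(j)=k,\ l}c_{jl}^*c_{jl},\qquad\hat x_k+i\hat y_k=\frac1{Nk^2}\sum_{k(j)=k,\ l}c_{jl}^2,$$
with $\hat x_k,\hat y_k$ symmetric. Under the bracket $iN[\cdot,\cdot]$ these operators satisfy (1.6) exactly. The operators $\hat h$, $\hat{\mathcal N}$ and $\hat B$ are defined by substitution. Note that $\hat h$ commutes with $\hat{\mathcal N}$ and dominates it.

With a mode cutoff and with its zero-point energy removed, the matter Hamiltonian at scale factor $a$ equals $V(a)\,N\hat h\,V(a)^*$, where
$$V(a)=\exp\Big(iN\sum k^2s_k(a)\hat y_k\Big),\qquad s_k=\tfrac12\ln(\omega_k/k).$$
Indeed, $V$ rescales each amplitude by $e^{-s_k}$. Since $\sum k^2s_k^2<\infty$, this Bogoliubov transformation has a Hilbert–Schmidt generator. It is therefore unitary without cutoff, preserves the domains of all powers of the number operator, and depends smoothly on $a$ on their intersection [24, 25]. This defines the matter Hamiltonian without cutoff.

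The subtraction of the zero-point energy is not covariant. The finite local terms by which it differs from covariant renormalization, including the anomaly, are put into $G$ as in (1.3). They are part of the definition of the model.

With Newton's constant proportional to $1/N$, the gravitational Hamiltonian is $-N$ times the Weyl quantization of $G$ with Planck constant $1/N$. We conjugate the total Hamiltonian by $V$ and divide by $N$. Since $\partial_as_k=b_k$, the result is
$$\hat{\mathcal C}=\hat h-\kappa\hat p^2-\hat G_0,\qquad\hat G_0=\int e^{i(sa+t\hat p)}d\nu,\qquad\hat p=V^*\hat PV=\hat P+\hat B.$$
The *Wheeler–DeWitt equation* is $\hat{\mathcal C}\Psi=0$.

**Definition 2.1.** A sequence $(\Psi_N)$ has *bounded energy* if
$$\sup_N\big(\|\Psi_N\|+\|a\Psi_N\|+\|\hat P\Psi_N\|+\|\hat h\Psi_N\|+\|\kappa\hat p^2\Psi_N\|\big)<\infty.$$
It is an *asymptotic solution on $I$* if, in addition, there are real numbers $e_N\to0$ such that
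$$N\,\|\chi(a)(\hat{\mathcal C}-e_N)\Psi_N\|\to0\qquad\text{for all }\chi\in C_0^\infty(I).$$

Sequences of bounded energy that solve the equation exactly over $I$ are included, with $e_N=0$. No equation is imposed outside $I$, so no boundary condition at $a=0$ has to be chosen.

### 2.2 Uniform estimates

Write $\|\Psi\|_1=\|(1+\hat{\mathcal N})\Psi\|$. Let $\mathcal L$ be the space of functions
$$L=g(a)+\sum k^2\big(g_k^n(a)n_k+g_k^x(a)x_k+g_k^y(a)y_k\big)$$
in which each coefficient is a constant plus a $C_0^\infty$ function, with $g_k^n=O(k^{-1})$ and $g_k^x,g_k^y=O(k^{-2})$ uniformly in $a$, and likewise for all derivatives. A superscript $K$ restricts a mode sum to $k\le K$.

**Lemma 2.2.** *For $L\in\mathcal L$ we have $\|\hat L\Psi\|\le C\|\Psi\|_1$ and $\|(\hat L-\hat L^K)\Psi\|\le CK^{-1/2}\|\Psi\|_1$.*

**Proof.** We work at fixed $a$. The terms with $\hat n_k$ are bounded by $\sup_k|g_k^n|\,\hat{\mathcal N}$. For the others put $\|g\|^2=\sum k^2|g_k|^2$. If $\phi,\psi$ are unit vectors with $d$ and $d+2$ particles, then
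$$\Big|\Big\langle\phi,\sum g_{k(j)}c_{jl}^2\psi\Big\rangle\Big|^2\le\sum|g_{k(j)}|^2\|c_{jl}^*\phi\|^2\cdot\sum\|c_{jl}\psi\|^2\le\|g\|^2(d+N)(d+2).$$
Different particle sectors are mapped to orthogonal sectors. Hence $N^{-1}\sum g_{k(j)}c_{jl}^2$ and its adjoint map $\Psi$ to vectors of norm at most $2\|g\|\|\Psi\|_1$. ∎

For $\theta\in\mathbb R^{2+3K}$ let $\theta\cdot z$ be the corresponding linear combination of $a$, $P$ and $(n_k,x_k,y_k)_{k\le K}$. Put $W(\theta)=\exp(i\theta\cdot\hat z)$. This is the image of $\exp(\theta/N)$ under a unitary representation of a finite-dimensional Lie group that does not depend on $N$, namely the Heisenberg group times $K$ metaplectic groups. Below, $K$ is fixed and $\theta$ ranges over a bounded set.

**Lemma 2.3.** *The operators $W(\theta)$ and $e^{i(sa+t\hat p)}$ are bounded for $\|\cdot\|_1$, uniformly in $N,s,t$. For $A\in\{h,a,p\}$ we have $\{A,\theta\cdot z\}\in\mathcal L$ and, on $D(\hat A)\cap D(\hat{\mathcal N})$,*
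$$iN[\hat A,W(\theta)]=i\int_0^1W((1-\sigma)\theta)\,\widehat{\{A,\theta\cdot z\}}\,W(\sigma\theta)\,d\sigma.\tag{2.1}$$
*For $A=sa+tp$ and $T=\chi(a)W(\theta)$, with $\chi\in C_0^\infty(\mathbb R)$ or $\chi=1$, we have on $D(\hat{\mathcal N})$*
$$[e^{i\hat A},T]=i\int_0^1e^{i(1-\sigma)\hat A}\,[\hat A,T]\,e^{i\sigma\hat A}\,d\sigma.\tag{2.2}$$
*In particular,*
$$N\|[\hat h-\hat G_0,W(\theta)]\Psi\|\le C|\theta|\,\|\Psi\|_1.\tag{2.3}$$

**Proof.** The operator $W^*\hat{\mathcal N}W-\hat{\mathcal N}$ is a combination of $1$ and finitely many matter variables with bounded coefficients. Moreover,
$$V^*\hat{\mathcal N}V-\hat{\mathcal N}=\sum k^2\big((\cosh2s_k-1)(\hat n_k+\tfrac12)-\hat x_k\sinh2s_k\big),$$
and the same holds for $V^*$ with $s_k$ replaced by $-s_k$. Since $e^{i(sa+t\hat p)}=V^*e^{i(sa+t\hat P)}V$, Lem. 2.2 gives the first claim.

The brackets lie in $\mathcal L$ by (1.5). Equations (2.1) and (2.2) are Duhamel's formula on the invariant space of Schwartz functions with values in $\bigcap_jD(\hat{\mathcal N}^j)$, and they extend by density. For $A=h$ we use that $h-\sum_{k>K}k^3n_k\in\mathcal L$ and that the subtracted tail commutes with $W(\theta)$.

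Finally, $[\hat A,T]$ is linear in $(s,t)$, so (2.2) can be integrated against $\nu$. This gives (2.3). ∎

## 3 The limit of many fields

### Summary

We attach a measure on $\mathcal A$ to every sequence of bounded energy (Sect. 3.1). For asymptotic solutions this measure is shown to consist of semiclassical solutions (Sect. 3.2). The converse is proved in Sect. 3.3.

### 3.1 Limit measures

**Proposition 3.1.** *Let $(\Psi_N)$ have bounded energy. Along a subsequence,*
$$\langle\Psi_N,W(\theta)\Psi_N\rangle\to\int e^{i\theta\cdot z}\,d\mu$$
*for all $K$ and $\theta$, where $\mu$ is a positive measure on $\mathcal A$ with $\int(1+\|z\|)^2d\mu<\infty$.*

We call $\mu$ a *limit measure* of the sequence.

**Proof.** By the Baker–Campbell–Hausdorff formula, $W(\theta)W(\theta')=W(\theta+\theta')e^{iQ/N}$ for large $N$. Here $Q$ is a combination of $1$ and the same generators, with bounded coefficients. Thus
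$$\|(W(\theta)W(\theta')-W(\theta+\theta'))\Psi_N\|\le C/N,\qquad\|(W(\theta)-1)\Psi_N\|\le C|\theta|.\tag{3.1}$$
The expectation values are therefore asymptotically equicontinuous. A diagonal subsequence converges to a function that is continuous and positive definite for each $K$. The theorems of Bochner and Kolmogorov give a measure $\mu$ on the space of all sequences $z$.

The spectral measure of $\theta\cdot\hat z$ in $\Psi_N$ converges weakly to the distribution of $\theta\cdot z$. Lower bounds on these operators, and upper bounds on their second moments, therefore pass to the limit. The inequality $d^*d\ge0$ for $d=c\cosh\rho+e^{i\beta}c^*\sinh\rho$ gives
$$(n_k+\tfrac12)\cosh2\rho+\operatorname{Re}(e^{-i\beta}\alpha_k)\sinh2\rho\ge\tfrac12$$
almost everywhere, for all rational $\rho$ and $\beta$. This is (1.1). The second moments of $a$, $P$ and $\mathcal N^K$ are bounded uniformly in $K$, which proves the rest. ∎

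For a trigonometric polynomial $F=\sum F_ie^{i\theta_i\cdot z}$ put $\hat F=\sum F_iW(\theta_i)$. These polynomials are dense in $L^2(\mu)$, and $\|\hat F\Psi_N\|\to\|F\|_{L^2(\mu)}$ by (3.1). We write $\Xi_N\sim\phi$ if
$$\|\Xi_N-\hat F\Psi_N\|\to\|\phi-F\|_{L^2(\mu)}\qquad\text{for all }F.$$
This relation is linear, preserves inner products in the limit, and is closed under simultaneous approximation of both sides. By dominated convergence, bounded families of such relations can be integrated against finite measures.

**Lemma 3.2.** *Let $\Xi_N\sim\phi$.*

*(a) If $A$ is one of $\theta\cdot z$, $\lambda\mathcal N$ or $sa+tp$, then $e^{i\hat A}\Xi_N\sim e^{iA}\phi$. Hence $f(\hat A)\Xi_N\sim f(A)\phi$ for $f\in C_0^\infty(\mathbb R)$.*

*(b) If $\phi$ and $\|\Xi_N\|_1$ are bounded, $\Xi_N'\sim\phi'$ and $L\in\mathcal L$, then $\langle\Xi_N',\hat L\Xi_N\rangle\to\int\bar\phi'L\phi\,d\mu$.*

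**Proof.** (a) By unitarity we may assume $\Xi_N=\hat F\Psi_N$, so that $\|\hat h\Xi_N\|$ is bounded. The first case is (3.1). The second reduces to it because $0\le\hat{\mathcal N}-\hat{\mathcal N}^K\le\hat h/K$ and these operators commute. For the third we use
$$e^{i(sa+t\hat p)}=e^{ist/2N}e^{isa}\exp\Big(i\int_0^t\hat B(a+\sigma/N)\,d\sigma\Big)e^{it\hat P}.$$
Choose a finite smooth partition of unity $(f_i)$ on $\mathbb R$ in which one member vanishes on $\operatorname{supp}M$ and the others have supports of length at most $\delta$. Pick $a_i\in\operatorname{supp}f_i$. The $\hat y_k$ commute. By the proof of Lem. 2.2, replacing the factor containing $\hat B$ by
$$\sum_if_i(a)\exp\big(it\hat B^K(a_i)\big)$$
therefore causes an error $O(\delta+K^{-1/2}+N^{-1})$. The corresponding error in $L^2(\mu)$ is $O(\delta+K^{-1/2})$. The new operator is covered by the first case.

(b) By Lem. 2.2 we may assume that $L=L^K$ and $\Xi_N'=\hat F\Psi_N$. By (a), the coefficient functions can be moved onto $\Xi_N'$. It remains to treat a single matter variable $u$. The spectral theorem gives
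$$\Big|\Big\langle\Xi_N',\Big(\hat u-\frac{e^{i\varepsilon\hat u}-1}{i\varepsilon}\Big)\Xi_N\Big\rangle\Big|\le\frac\varepsilon2\|\hat u\Xi_N'\|\,\|\hat u\Xi_N\|\le C\varepsilon.$$
Apply (a) and let $\varepsilon\to0$. ∎

**Proposition 3.3.** *For $T=\chi(a)W(\theta)$ with real $\chi\in C_0^\infty(\mathbb R)$,*
$$iN\big(\langle\hat{\mathcal C}\Psi_N,T\Psi_N\rangle-\langle T^*\Psi_N,\hat{\mathcal C}\Psi_N\rangle\big)\to\int\{\mathcal C,\chi e^{i\theta\cdot z}\}\,d\mu.\tag{3.2}$$

**Proof.** We have $iN[\hat p,\chi]=\chi'$. Together with (2.1) and (2.2), this expresses the contributions of $\hat h$ and $\hat G_0$ as integrals of matrix elements to which Lem. 3.2 applies. The integrands are bounded by $C(1+|s|+|t|)$. Dominated convergence gives the brackets with $h$ and $G_0$.

If $\kappa\ne0$, the bound on $\|\hat p^2\Psi_N\|$ and Lem. 3.2(a) imply $\hat p\Psi_N\sim p$. The operator $\hat p^2$ contributes
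$$\langle\hat p\Psi_N,iN[\hat p,T]\Psi_N\rangle+\langle iN[\hat p,T^*]\Psi_N,\hat p\Psi_N\rangle.$$
By Lem. 3.2(b) this tends to $\int2p\,\{p,\chi e^{i\theta\cdot z}\}\,d\mu$. ∎

Every test function is a Fourier integral of functions $\chi e^{i\theta\cdot z}$. For fixed $K$ their brackets with $\mathcal C$ are bounded by $C(1+|\theta|)(1+\|z\|)^2$. It therefore suffices to check (1.9) on these functions.

### 3.2 From quantum to semiclassical solutions

All ingredients of the first main result are now in place.

**Theorem 3.4.** *Let $(\Psi_N)$ be an asymptotic solution on $I$, let $\mu$ be a limit measure, and put $r=G-h$.*

*(a) Almost every point with $a\in I$ has finite energy and lies on a solution of the semiclassical Einstein equation with constant radiation $r\ge0$.*

*(b) The measure is invariant under the semiclassical flow: $\mu(\Phi_\tau A)=\mu(A)$ whenever the orbits of $A$ exist and stay in $\{a\in I\}$ up to time $\tau$.*

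*(c) The radiation is the energy that escapes to infinite frequency: for real $\chi\in C_0^\infty(I)$,*
$$\int\chi^2r\,d\mu=\lim_{K\to\infty}\lim_{N\to\infty}\langle\chi\Psi_N,(\hat h-\hat h^K)\chi\Psi_N\rangle.$$

**Proof.** Let $\chi\in C_0^\infty(I)$. The operator $W(\theta)$ translates $a$ by $O(1/N)$, so $T\Psi_N$ and $T^*\Psi_N$ are supported in a fixed compact subset of $I$ for large $N$. Replacing $\hat{\mathcal C}$ by $\hat{\mathcal C}-e_N$ does not change the left-hand side of (3.2), which therefore tends to zero. Hence the constant family $\mu_t=\mu$ satisfies (1.9) with $J=I$, and Prop. 1.3 gives (b).

Now let $S=\chi(a)\hat F$ for a trigonometric polynomial $F$. Then $\langle S^*S\Psi_N,\hat{\mathcal C}\Psi_N\rangle\to0$. By Lem. 2.3, commuting $S$ or $S^*$ with $\hat h$ or $\hat p$ costs $O(1/N)$. With Lem. 3.2 we obtain
$$\langle S\Psi_N,\hat hS\Psi_N\rangle\to\int\chi^2|F|^2G\,d\mu,$$
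and consequently
$$\int\chi^2|F|^2(G-h^K)\,d\mu=\lim_N\langle S\Psi_N,(\hat h-\hat h^K)S\Psi_N\rangle\ge0.\tag{3.3}$$
The finite signed measure $\chi^2(G-h^K)\mu$ thus has a positive definite Fourier transform, so it is positive. Letting $K\to\infty$ gives $h\le G$ almost everywhere over $I$. By Prop. 1.2, $r$ is constant on orbits, which proves (a). Taking $F=1$ in (3.3) proves (c). ∎

No time parameter enters the hypotheses of this theorem. Conformal time is recovered from the limit measure.

**Corollary 3.5.** *Let $\Sigma\subset\mathcal A\cap\{a=a_0\}$ be a Borel set. Suppose that its orbits exist for $|\tau|<\tau_0$, stay in $\{a\in I\}$ and have $v\ne0$. On the set that they sweep out, $\mu$ is the image of $d\tau\otimes\lambda$ under $(\tau,z)\mapsto\Phi_\tau z$, for a finite measure $\lambda$ on $\Sigma$.*

**Proof.** The map is injective because $a$ is strictly monotone on each of these orbits. The pullback of $\mu$ is invariant under translations in $\tau$, so it is such a product. ∎

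### 3.3 From semiclassical to quantum solutions

We shall construct asymptotic solutions by averaging the unitary group generated by the constraint. If $\kappa=0$, then $\hat{\mathcal C}$ is a bounded perturbation of $\hat h$ and hence self-adjoint.

**Proposition 3.6.** *Let $\kappa=0$, and let $(\Psi_N)$ have bounded energy and a unique limit measure $\mu_0$. Then $\Psi_N(\tau)=e^{-i\tau N\hat{\mathcal C}}\Psi_N$ has bounded energy, locally uniformly in $\tau$, and its unique limit measure is $(\Phi_\tau)_*\mu_0$.*

**Proof.** The norm $\|\hat{\mathcal C}\Psi_N(\tau)\|$ is constant, so $\|\hat h\Psi_N(\tau)\|$ is bounded. By (2.3),
$$\|(W(\theta)-1)\Psi_N(\tau)\|\le\|(W(\theta)-1)\Psi_N\|+C|\tau||\theta|.$$
Dividing by $|\theta|$ and letting $\theta\to0$ bounds $\|a\Psi_N(\tau)\|$ and $\|\hat P\Psi_N(\tau)\|$.

Again by (2.3), the expectation values of $W(\theta)$ are uniformly Lipschitz in $\tau$. Every subsequence thus has a further subsequence with limit measures $\mu_\tau$ for all $\tau$. Integrating (3.2) in $\tau$ gives (1.9) with $J=\mathbb R$. Props. 1.2 and 1.3 then identify $\mu_\tau$. ∎

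**Theorem 3.7.** *Let $z(\tau)$, $\tau\in[\tau_0-\varepsilon,\tau_1+\varepsilon]$, solve the semiclassical Einstein equation with $r=0$. Suppose that $a(\tau)\in I$ exactly for $\tau\in(\tau_0,\tau_1)$. Then there is an asymptotic solution on $I$ all of whose limit measures, restricted to $\{a\in I\}$, equal the image of $d\tau$ on $(\tau_0,\tau_1)$ under $z$.*

**Proof.** In the first three steps we assume $\kappa=0$.

*Initial vectors.* The oscillator state $\sqrt{1-q}\,|0\rangle+\sqrt q\,|d\rangle$ with $d\ge3$ has $\alpha=0$ and $n=qd$. By squeezing such states we obtain every pair $(n,\alpha)$ allowed by (1.1).

Give each mode of level $k\le K$ of each field the values $(n_k,\alpha_k)$ of $z(\tau_0)$, and leave the other modes empty. Multiply by a Gaussian centred at $(a(\tau_0),P(\tau_0))$ with variances $O(1/N)$. In this product state, every coordinate and $\hat h$ have variance $O(1/N)$.

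Letting $K\to\infty$ slowly with $N$, we obtain unit vectors $\Psi_N(\tau_0)$ of bounded energy with limit measure $\delta_{z(\tau_0)}$ and $\hat{\mathcal C}\Psi_N(\tau_0)\to0$. By Prop. 3.6 their evolution $\Psi_N(\tau)$ has limit measure $\delta_{z(\tau)}$.

*Averaging.* Choose a real $w\in C_0^\infty((\tau_0-\varepsilon,\tau_1+\varepsilon))$ equal to $1$ on $[\tau_0,\tau_1]$, and put
$$\Theta_E=\int w(\tau)e^{iE\tau}\Psi_N(\tau)\,d\tau.$$
An integration by parts gives
$$(N\hat{\mathcal C}-E)\Theta_E=-i\int w'(\tau)e^{iE\tau}\Psi_N(\tau)\,d\tau.$$

The set $\Gamma=z(\operatorname{supp}w)$ is compact, so it is the common zero set of countably many test functions $F_j$. Their Fourier integrals over $W(\theta)$ define bounded operators $\hat F_j$. Let $\chi_j\in C_0^\infty(I;[0,1])$ be equal to $1$ on intervals that exhaust $I$. With sufficiently rapidly decreasing weights $\epsilon_j>0$, define
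$$\begin{aligned}
\beta(E)&=\|\Theta_E\|^2+\|a\Theta_E\|^2+\|\hat P\Theta_E\|^2+\|\hat h\Theta_E\|^2+\|(N\hat{\mathcal C}-E)\Theta_E\|^2,\\
\eta(E)&=\|\hat{\mathcal C}\Theta_E\|^2+\sum_j\epsilon_j\big(\|\hat F_j\Theta_E\|^2+\|\chi_j(N\hat{\mathcal C}-E)\Theta_E\|^2\big),\\
\gamma(E)&=\|\chi_1\Theta_E\|^2.
\end{aligned}$$
Plancherel's theorem turns their integrals over $E$ into integrals over $\tau$. Since $a(\tau)\notin I$ on $\operatorname{supp}w'$, we find
$$\int\beta\,dE\le C,\qquad\int\eta\,dE\le\delta_N,\qquad\int\gamma\,dE\to2\pi\int\chi_1(a(\tau))^2d\tau>0,$$
with $0<\delta_N\to0$. For large $N$ there is therefore an $E_N$ at which $\gamma>0$ and $\beta+\eta/\delta_N\le C'\gamma$.

*Identification of the limit.* Let $\Xi_N$ be the multiple of $\Theta_{E_N}$ with $\|\chi_1\Xi_N\|^2=\int\chi_1(a(\tau))^2d\tau$, and let $e_N=E_N/N$. Then $(\Xi_N)$ has bounded energy, and
$$\hat{\mathcal C}\Xi_N\to0,\qquad(\hat{\mathcal C}-e_N)\Xi_N=O(1/N),\qquad\chi_j(\hat{\mathcal C}-e_N)\Xi_N=o(1/N).\tag{3.4}$$
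The first two relations imply $e_N\to0$, so $(\Xi_N)$ is an asymptotic solution.

As $\hat F_j\Xi_N\to0$, each limit measure is concentrated on $\Gamma$. The curve $z$ is injective on $(\tau_0,\tau_1)$, since otherwise it would be periodic and never leave $\{a\in I\}$. By Thm. 3.4(b) the measure is a multiple of $d\tau$ on this arc. The normalization fixes the multiple to be $1$.

*The case $\kappa\ne0$.* Choose $\zeta\in C_0^\infty((-R,R);[0,1])$ equal to $1$ near all values of $P$ and $\mathcal N$ on the given solution. Put $Z=\zeta(\hat{\mathcal N})\zeta(\hat P)$. We first show that, for some $R'$,
$$\|\hat p^2\,1_{\{|\hat p|>R'\}}Z\|=O(N^{-\infty}).\tag{3.5}$$

Split $B=B_1+B_2$ by a smooth cutoff of the Fourier transforms of the $b_k$ at frequency $\sqrt N$. By (1.5) and the proof of Lem. 2.2, $\|\hat B_2\Psi\|=O(N^{-\infty})\|\Psi\|_1$. The operator $\hat p_1=\hat P+\hat B_1$ enlarges the spectral supports of $\hat P$ and $\hat{\mathcal N}$ by at most $N^{-1/2}$ and $2/N$. Thus, for $j\le\sqrt N$, the range of $\hat p_1^jZ$ lies in $\{\hat{\mathcal N}\le R+2\}$, and $\|\hat p_1^jZ\|\le R_1^j$ for some $R_1$.

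Take $R'\ge2R_1$, larger than all values of $|p|$ on the solution, and put $Q=1_{\{|\hat p|>R'\}}$. Iterating $Q=Q\hat p^{-1}(\hat p_1+\hat B_2)$ gives
$$QZ=Q\hat p^{-j}\hat p_1^jZ+\sum_{i<j}Q\hat p^{-i-1}\hat B_2\hat p_1^iZ.$$
With $j=\lfloor\sqrt N\rfloor$ this shows $\|QZ\|=O(N^{-\infty})$. By Lem. 2.2, $\|\hat p^4Z\|\le C$. Now (3.5) follows from $\|\hat p^2QZ\|^2\le\|QZ\|\|\hat p^4Z\|$.

Let $G^\flat=G_0+\kappa f(p)$, where $f\in C_0^\infty(\mathbb R)$ equals $p^2$ on $[-R',R']$. This has the form (1.4) without quadratic term, and $z$ also solves its equations. The previous steps give vectors $\Xi_N$ satisfying (3.4) for the corresponding constraint $\hat{\mathcal C}^\flat$. We claim that $Z\Xi_N$ is the required sequence.

By Lem. 3.2(a), $Z\Xi_N-\Xi_N\to0$, so the limit measures agree. By (3.5), $(\hat{\mathcal C}-\hat{\mathcal C}^\flat)Z=O(N^{-\infty})$. The commutators of $Z$ with $a$ and $\chi_j$ are $O(1/N)$. In view of (3.4), it remains to show that
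$$N[\hat h,Z]\Xi_N\to0\qquad\text{and}\qquad N[\hat G^\flat,Z]\Xi_N\to0.\tag{3.6}$$

Let $A\in\{h,a,p\}$ and $u\in\{P,\mathcal N\}$. Then $\{A,u\}\in\mathcal L$. Conjugation by $e^{i\lambda\hat u}$ translates $a$ by $\lambda/N$ or rotates each $\alpha_k$ by the angle $2\lambda/N$. Duhamel's formula and Fourier inversion therefore give
$$iN[\hat A,\zeta(\hat u)]\Psi=\widehat{\{A,u\}}\,\zeta'(\hat u)\Psi+O(1/N)\|\Psi\|_1.$$
Since $\zeta(\hat{\mathcal N})\hat L$ is uniformly bounded for $L\in\mathcal L$, it follows that
$$N\|[\hat A,Z]\Psi\|\le C\big(\|\zeta'(\hat{\mathcal N})\Psi\|+\|\zeta'(\hat P)\Psi\|+N^{-1}\|\Psi\|_1\big).$$
By Lem. 3.2(a), the right-hand side tends to zero for $\Psi=e^{i(sa+t\hat p)}\Xi_N$ and all $s,t$. Formula (2.2) with $T=Z$ and dominated convergence now give (3.6). ∎

### 3.4 Outlook

Conformal coupling entered through the condition $\sum k^2s_k^2<\infty$, which makes the instantaneous vacua unitarily equivalent. Other couplings need a divergent curvature-squared counterterm and are not covered. Neither are inhomogeneous modes of the metric.

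Theorem 3.4 applies to exact solutions, but Thm. 3.7 produces only asymptotic ones, with a constant $e_N\to0$. We have not shown that they can be corrected to exact solutions. It would also be of interest to study the fluctuations of size $N^{-1/2}$, which are expected to obey an Einstein–Langevin equation.

## Conclusions

For closed FLRW universes with massive, conformally coupled scalar fields, the semiclassical Einstein equation follows from the Wheeler–DeWitt equation in the limit of many fields, for every sequence of solutions of bounded energy. The limit is a measure on the set of semiclassical solutions, and the equation holds for almost every member of this ensemble separately. The only additional source that can appear is radiation of non-negative energy. It is absent exactly when no energy escapes to infinite frequency.

## Bibliography

[1] N. Pinamonti, Commun. Math. Phys. 305 (2011), 563.

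[2] N. Pinamonti and D. Siemssen, Commun. Math. Phys. 334 (2015), 171.

[3] D. Siemssen, *The Semiclassical Einstein Equation on Cosmological Spacetimes*, Ph.D. thesis, arXiv:1503.01826.

[4] H. Gottschalk and D. Siemssen, Ann. Henri Poincaré 22 (2021), 3915.

[5] P. Meda, N. Pinamonti and D. Siemssen, Ann. Henri Poincaré 22 (2021), 3965.

[6] S. Schander and T. Thiemann, "Backreaction in cosmology", arXiv:2106.06043.

[7] D. R. Terno, "Structure and statistical properties of the semiclassical Einstein equations", arXiv:2412.18213.

[8] B. S. DeWitt, Phys. Rev. 160 (1967), 1113.

[9] V. G. Lapchinsky and V. A. Rubakov, Acta Phys. Polon. B 10 (1979), 1041.

[10] T. Banks, Nucl. Phys. B 249 (1985), 332.

[11] J. J. Halliwell and S. W. Hawking, Phys. Rev. D 31 (1985), 1777.

[12] J. B. Hartle, "Prediction in quantum cosmology", arXiv:2108.00494.

[13] J. J. Halliwell, Phys. Rev. D 36 (1987), 3626.

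[14] R. Brout and G. Venturi, Phys. Rev. D 39 (1989), 2436.

[15] J. B. Hartle and G. T. Horowitz, Phys. Rev. D 24 (1981), 257.

[16] D. N. Page and C. D. Geilker, Phys. Rev. Lett. 47 (1981), 979.

[17] K. Hepp, Commun. Math. Phys. 35 (1974), 265.

[18] L. G. Yaffe, Rev. Mod. Phys. 54 (1982), 407.

[19] M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.

[20] Z. Ammari and F. Nier, Ann. Henri Poincaré 9 (2008), 1503.

[21] Z. Ammari and M. Falconi, SIAM J. Math. Anal. 49 (2017), 5031.

[22] P. R. Anderson and L. Parker, Phys. Rev. D 36 (1987), 2963.

[23] N. D. Birrell and P. C. W. Davies, *Quantum Fields in Curved Space*, Cambridge University Press, 1982.

[24] D. Shale, Trans. Amer. Math. Soc. 103 (1962), 149.

[25] J. Dereziński and C. Gérard, *Mathematics of Quantization and Quantum Fields*, Cambridge University Press, 2013.
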